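\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Yn}{Y_{\mathrm{norm}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HH}{\mathscr H}
\newcommand{\DD}{\mathbf D}

\begin{document}

\title[Doubly-resonant saddle-nodes with arbitrary residue]{Doubly-resonant saddle-nodes in $(\C^3,0)$ with arbitrary residue: Stokes invariants and small divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bittmann proved that Stokes diffeomorphisms are complete analytic invariants for the doubly-resonant saddle-nodes which are div-integrable and whose residue has positive real part. In this work we drop both assumptions, and we allow in particular negative real residues, where small divisors occur. We prove that a formal conjugacy without Stokes phenomenon converges as soon as one of the two formal invariant hypersurfaces diverges, whatever the residue. We then treat entire non-degenerate formal classes. Apart from a null set of real exponents, which occurs only for negative residues, the Stokes maps fail to be complete invariants exactly when the class is div-integrable and its residue is a negative non-Brjuno number. We also show that such a null set cannot be avoided.
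\end{abstract}

\maketitle

\section{Introduction}

A \textbf{doubly-resonant saddle-node} is a germ of a holomorphic vector field
\begin{equation}\label{eq:Y}
Y=x^2\partial_x+\big(-\lambda y_1+F_1(x,y)\big)\partial_{y_1}+\big(\lambda y_2+F_2(x,y)\big)\partial_{y_2}
\end{equation}
at the origin of $\C^3$, where $y=(y_1,y_2)$, $\lambda\neq0$, and $F_1,F_2$ have order at least two. Such germs describe the irregular singularities of the Painlev\'e equations. Their first formal invariant after $\lambda$ is a number $a$, the residue.

Bittmann obtained their formal classification for $a\notin\mathbb Q_{\le0}$ in \cite{Bi1}. In \cite{Bi2} he obtained their analytic classification by Stokes diffeomorphisms, in the spirit of Martinet--Ramis \cite{MR} and Stolovitch \cite{St}, under two assumptions: $\Re a>0$, and the foliation induced on $\{x=0\}$ is linearizable. Klime\v s \cite{Kl} treated Hamiltonian systems, for which $a=0$. These works rest on a normalization over sectorial domains. So does the recent classification of one-resonant maps by Chatal and Stolovitch \cite{CS}, which also needs a positivity condition.

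\subsection{Scope of the paper}

We ask for which doubly-resonant saddle-nodes the Stokes phenomenon is the only obstruction to the convergence of a formal conjugacy. No sectorial normalization is used. Our Stokes maps are formal in one direction, much as \'Ecalle's invariants \cite{Ec} are read off a formal integral.

The difficult case is $a<0$. The product $y_1y_2$ then evolves like the coordinate of a planar saddle with eigenvalues $1$ and $a$, and one expects Brjuno's condition to be the answer. We show that this is correct for div-integrable classes with generic exponents. We also find two situations where the small divisors have no effect: when an invariant hypersurface diverges, and when the vector field is not div-integrable. This rigidity is analogous to that of non-abelian groups of germs in one variable \cite{CM}, although the proof is different.

\subsection{Definitions and main results}

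We write $v=y_1y_2$, $y^k=y_1^{k_1}y_2^{k_2}$ and $|k|=k_1+k_2$. A \emph{conjugacy} between saddle-nodes, formal or analytic, is always understood to preserve $x$ and to be tangent to the identity.

\begin{defn}
The \textbf{exponent} $a_j$ of $Y$ is the coefficient of $xy_j$ in $F_j$; it is a formal invariant. The \textbf{residue} is $a=a_1+a_2$, and the \textbf{multipliers} are $\mu_j=e^{2\pi ia_j}$. Following \cite{Bi2}, $Y$ is \textbf{non-degenerate} if $a\notin\mathbb Q_{\le0}$, and \textbf{div-integrable} if $Y_{|\{x=0\}}$ is orbitally linearizable (formally or analytically, which is the same by \cite{Br}).
\end{defn}

\begin{thm}[\cite{Bi1}]\label{th:formal}
A non-degenerate $Y$ is sent, by a unique formal conjugacy $\hat\Phi_Y$, to a unique formal vector field
\[
\Yn=x^2\partial_x+\big(-\lambda+a_1x+c_1(v)\big)y_1\partial_{y_1}+\big(\lambda+a_2x+c_2(v)\big)y_2\partial_{y_2},\qquad c_j\in v\C[[v]].
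\]
\end{thm}

If $Y$ is div-integrable, then $c_2=-c_1$ converges \cite[Proposition 3.1]{Bi2}. We denote by $[\Yn]$ the formal class of $Y$, that is, the set of analytic germs \eqref{eq:Y} with normal form $\Yn$.

Every $Y$, degenerate or not, has two formal invariant hypersurfaces $\hat\HH_1$ and $\hat\HH_2$, tangent to $\{y_1=0\}$ and $\{y_2=0\}$. They meet along the formal center curve, so one of them diverges whenever this curve does. In section \ref{sec:back} we show that a formal conjugacy has two sectorial sums along these hypersurfaces. We call it \textbf{Stokes-free} if the sums coincide (Definition \ref{def:free}). Comparing the two sums of $\hat\Phi_Y$ gives the \textbf{Stokes maps} of a non-degenerate $Y$. Under the assumptions of \cite{Bi2} they carry the same information as the Stokes diffeomorphisms defined there.

\begin{defn}
The pair $\mu=(\mu_1,\mu_2)$ is \textbf{non-resonant} if $\mu^k\ne1$ for all $k\in\N^2\setminus\{0\}$. It satisfies \textbf{Brjuno's condition} if $\sum_{i\geq1}2^{-i}\log(1/\omega(2^i))<\infty$, where
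\[
\omega(D)=\min\{|\mu^k-\mu_j| : 2\le|k|\le D,\ j=1,2\}.
\]
An irrational number $a$ is a \textbf{Brjuno number} if the same condition holds for the single multiplier $e^{2\pi ia}$.
\end{defn}

Our first main result does not assume non-degeneracy.

\begin{thm}\label{th:main}
Let $\hat\Phi$ be a Stokes-free formal conjugacy from a doubly-resonant saddle-node $Y$ to another one $Y'$. Then $\hat\Phi$ converges in each of the following cases:
\begin{enumerate}
\item one of the hypersurfaces $\hat\HH_1,\hat\HH_2$ of $Y$ diverges;
\item $a\notin\R_{\le0}$;
\item $\mu$ satisfies Brjuno's condition;
\item $Y$ is not div-integrable and $\mu$ is non-resonant.
\end{enumerate}
\end{thm}

For a negative irrational $a$, let $E(a)$ be the set of exponents $a_1$ for which $\mu$ violates Brjuno's condition (if $a$ is a Brjuno number) or is resonant (if it is not). It is a subset of the real line of measure zero, and it does not contain $a/2$; see subsection \ref{sub:end}.

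\begin{thm}\label{th:class}
Let $[\Yn]$ be a non-degenerate formal class. If $a$ is real and negative, assume $a_1\notin E(a)$. The following are equivalent:
\begin{enumerate}
\item two elements of $[\Yn]$ are analytically conjugate if and only if they have the same Stokes maps;
\item the class is not div-integrable, or $a$ is not a negative non-Brjuno number.
\end{enumerate}
\end{thm}

The assumption on $a_1$ cannot simply be removed, even when $a$ is Diophantine.

\begin{prop}\label{prop:liouville}
For every negative irrational $a$ there is a dense $G_\delta$ set of $a_1\in\R$ such that statement $(1)$ of Theorem \ref{th:class} fails in every div-integrable class with exponents $(a_1,a-a_1)$.
\end{prop}

\begin{rem}
Two questions are left open. Under its own assumptions, \cite{Bi2} also determines which Stokes maps occur; we do not describe this set in general. Moreover, when both hypersurfaces converge, we do not settle the degenerate residues or all the exponents in $E(a)$. For non-degenerate classes which are not div-integrable, only countably many $a_1$ remain for each $a<0$.
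\end{rem}

\subsection{Outline of the paper}

In section \ref{sec:back} we define the Stokes maps. In section \ref{sec:good} we study how the flow transports the polydiscs on which a jet of $\hat\Phi$ is bounded, with constants independent of the order of the jet. Section \ref{sec:div} proves item (1) of Theorem \ref{th:main}, and section \ref{sec:conv} proves the other items. In section \ref{sec:class} we construct divergent Stokes-free conjugacies and prove Theorem \ref{th:class}.

\section{Background}\label{sec:back}

Rescaling $x$ and $Y$, we assume $\lambda=1$. We put $z=-1/x$, so that $x^2\partial_x=\partial_z$, and regard functions of $x$ as functions of $z$. For $R$ large, consider the sectors
\[
\Sigma_\pm=\{z\in\C : |\Re z|\pm\Im z>R\},
\]
on which we may assume $|a_j/z|\le1/4$. Their intersection has a right component $\Sigma_r$ and a left component $\Sigma_l$.

By \emph{summable} we mean $1$-summable with respect to $x$ in all non-real directions, uniformly for small $y$; see \cite[section 2]{Bi2}. A summable series $\hat f$ has two sums $f_\pm$, holomorphic and bounded on $\Sigma_\pm\times\{|y_1|,|y_2|<\rho\}$ for suitable $R,\rho$. Summation commutes with products, derivatives and composition.

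\subsection{Summable preparation}

We work with vector fields of the form
\begin{equation}\label{eq:X}
X=x^2\partial_x+\sum_{j=1,2}\big((-1)^j+a_jx+f_j(x,y)\big)y_j\partial_{y_j},\qquad f_j(x,0)=0 .
\end{equation}
We say that $X$ is \emph{prepared} if $y_2$ divides $f_1$ and $y_1$ divides $f_2$. The next result needs no assumption on $Y$.

\begin{prop}[{\cite[subsections 3.2 and 3.3]{Bi2}}]
For every $Y$ as in \eqref{eq:Y} there is a summable conjugacy $\hat P$ such that $\hat P_*Y$ is prepared.
\end{prop}

\begin{lem}\label{lem:form}
A formal conjugacy $\phi$ between two fields $X,X'$ of the form \eqref{eq:X} has components $\phi_j=y_j(1+\chi_j)$, where $\chi_j(x,0)=0$ and
\begin{equation}\label{eq:chi}
X(\chi_j)=(1+\chi_j)(f_j'\circ\phi-f_j).
\end{equation}
\end{lem}

\begin{proof}
If $\phi_1(x,0,y_2)$ were not zero, its homogeneous part $g$ of lowest degree would satisfy $y_2\partial_{y_2}g=-g$, which is impossible. So $y_1$ divides $\phi_1$, and likewise $y_2$ divides $\phi_2$. The conjugacy equation is then \eqref{eq:chi}. On $\{y=0\}$ it says that $\chi_j$ is constant, hence zero.
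\end{proof}

In particular the hypersurfaces $\hat\HH_j:=\hat P^{-1}\{y_j=0\}$ do not depend on $\hat P$.

\subsection{Sums of a formal conjugacy}

Let $\mathcal A$ be the algebra of series $u=\sum u_m(x)y_1^m$ whose coefficients are summable, with sums holomorphic on $\Sigma_\pm$, and such that $\sum_m\sup|u_{m,\pm}|\,t^m<\infty$ for all $t<\rho$. It is stable under $\partial_{y_1}$. A series in $(x,y)$ is \emph{transversally summable} if its coefficient of $y_2^l$ belongs to $\mathcal A$ for every $l$, and if the same holds with $y_1,y_2$ exchanged. Summable series have this property. So does $\Yn$, even if $c_1,c_2$ diverge.

\begin{lem}\label{lem:sum}
A formal conjugacy between prepared, transversally summable vector fields is transversally summable.
\end{lem}

\begin{proof}
Write $\chi=(\chi_1,\chi_2)=\sum_l\chi^{(l)}(x,y_1)y_2^l$. On $\{y_2=0\}$, equation \eqref{eq:chi} gives $X(\chi_1)=0$, whence $\chi_1^{(0)}=0$. We may therefore expand $f_j'\circ\phi$ around $(x,y_1,0)$. By induction on $l$, the coefficient of $y_2^l$ in \eqref{eq:chi} is a system
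\[
\big(x^2\partial_x+(-1+a_1x)y_1\partial_{y_1}+l(1+a_2x)\big)\chi^{(l)}=y_1B\chi^{(l)}+g,
\]
where the matrix $B$ and the vector $g$ have entries in $\mathcal A$. The coefficient $u_m$ of $y_1^m$ in $\chi^{(l)}$ satisfies
\[
\frac{du_m}{dz}=\Big(m-l+\frac{a_1m+a_2l}{z}\Big)u_m+b_m,
\]
where $b_m$, the coefficient of $y_1^m$ in the right-hand side, only involves $u_0,\dots,u_{m-1}$. Every formal solution of such an equation is summable when $b_m$ is \cite[subsection 2.5]{Bi2}; for $m=l$ one first subtracts a polynomial and divides by a large power of $x$. By the equation, the sums extend to bounded functions on $\Sigma_\pm$.

For large $m$, variation of constants along the half-line $z+e^{\pm i\pi/4}\R_{\geq0}\subset\Sigma_\pm$ gives $\sup|u_{m,\pm}|\le\frac4m\sup|b_{m,\pm}|$. Fix $t<\rho$. For large $m_0$, every partial sum $S$ of $\sum\sup|u_{m,\pm}|t^m$ thus satisfies $S\le C(m_0)+C(t)(S+1)/m_0$. So these sums are bounded, and $\chi^{(l)}$ has entries in $\mathcal A$. The other expansion is symmetric.
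\end{proof}

\subsection{Stokes maps}

Let $X=\hat P_*Y$. Over $\Sigma_r\cup\Sigma_l$ the map $G=P_+\circ P_-^{-1}$ conjugates $X_-$ to $X_+$, and it tends uniformly to the identity as $z\to\infty$.

\begin{lem}\label{lem:G}
Over $\Sigma_r$, the map $G$ preserves $\{y_2=0\}$ and acts there by a translation of $y_1$ depending on $z$. The same holds over $\Sigma_l$ with $y_1,y_2$ exchanged.
\end{lem}

\begin{proof}
A trajectory of $X_\pm$ over $z+\R_{\ge0}$ which stays in a small polydisc lies in $\{y_2=0\}$, since otherwise $|y_2|$ grows exponentially. Those in $\{y_2=0\}$ tend to $0$. Hence $G$ preserves this set. There both fields reduce to the same linear equation, so $\partial_{y_1}G_1$ is constant along trajectories. Its limit is $1$.
\end{proof}

\begin{defn}\label{def:free}
Let $\hat\Phi$ be a formal conjugacy from $Y$ to $Y'$, and let $\phi_\pm$ be the coefficientwise sums of $\hat P'\circ\hat\Phi\circ\hat P^{-1}$. We say that $\hat\Phi$ is \textbf{Stokes-free} if
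\begin{equation}\label{eq:free}
\phi_+\circ G=G'\circ\phi_-
\end{equation}
holds over $\Sigma_r$ as an identity of power series in $y_2$, and over $\Sigma_l$ as an identity of power series in $y_1$.

If $Y$ is non-degenerate and $N_\pm$ are the sums of $\hat\Phi_Y\circ\hat P^{-1}$, the \textbf{Stokes maps} of $Y$ are the two series $N_+\circ G\circ N_-^{-1}$ over $\Sigma_r$ and $\Sigma_l$.
\end{defn}

By Lemmas \ref{lem:sum} and \ref{lem:G} these compositions make sense, and their coefficients are holomorphic on a common disc in the remaining variable. Equation \eqref{eq:free} says that the two sums $\Phi_\pm=(P_\pm')^{-1}\circ\phi_\pm\circ P_\pm$ agree. Nothing depends on the preparations, since two of them differ by a summable map. A convergent conjugacy is Stokes-free. Two elements $Y,Y'$ of $[\Yn]$ have the same Stokes maps if and only if the unique formal conjugacy $\hat\Phi_{Y'}^{-1}\circ\hat\Phi_Y$ between them is Stokes-free.

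\begin{rem}\label{rem:semi}
Suppose that $\{y=0\}$ is invariant by $Y$ and $Y'$. All the maps above then fix this curve, and the Taylor coefficients of $\Phi_\pm$ along it are the sums of those of $\hat\Phi$. By Riemann's extension theorem, $\hat\Phi$ is Stokes-free if and only if its components lie in $\C\{x\}[[y]]$.
\end{rem}

\section{Transport of polydiscs}\label{sec:good}

In this section $\Sigma$ is $\Sigma_+$, $\Sigma_-$ or $\{|z|>R\}$. The fields $X,X'$ have the form \eqref{eq:X}, with $f_j,f_j'$ holomorphic and bounded for $z\in\Sigma$ and $|y_j|<\rho$. The map $\phi=(y_j(1+\chi_j))_j$, with $\chi(z,0)=0$, is a formal series in $y$ with coefficients holomorphic on $\Sigma$, and it conjugates $X$ to $X'$.

Fix an ideal $I$ of $\C[[y]]$ generated by monomials. For a polyradius $r=(r_1,r_2)$, put $|r|=\max r_j$, let $\DD(r)$ be the closed polydisc, and set
\[
\Big\|\sum w_ky^k\Big\|_r=\sum_{y^k\notin I}|w_k|r^k,\qquad\|\chi\|_r=\max_j\|\chi_j\|_r .
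\]
This seminorm is submultiplicative. We assume that $\sup_z\|\chi(z)\|_r<\infty$ for some $r$. \emph{No constant below depends on $I$.}

\begin{defn}
A polyradius $r$ is \textbf{good} for $\phi(z)$, or good at $z$, if $\|\chi(z)\|_r\le1$. A number $\epsilon$ is good if $(\epsilon,\epsilon)$ is.
\end{defn}

A polyradius smaller than a good one is good. By H\"older's inequality, the good polyradii form a logarithmically convex set. Moreover $\|\chi\|_{tr}\le t\|\chi\|_r$ for $t\le1$.

\begin{lem}\label{lem:comp}
Let $g=(y_j(1+\theta_j))_j$ and $g'=(y_j(1+\theta'_j))_j$, where $\theta_j,\theta_j'$ vanish at $0$ and are bounded by a given constant on a given polydisc. There are $\rho_0,C>0$ such that, if $r$ is good for $\phi(z)$ and $|r|\le\rho_0$, then $e^{-C|r|}r$ is good for $g'\circ\phi(z)\circ g$.
\end{lem}

\begin{proof}
Substitution of maps of this form preserves $I$. For small $r$ we have $\|\theta\|_r,\|\theta'\|_r\le C_0|r|$. At the polyradius $r/(1+C_0|r|)$, the series $(1+\theta_j)(1+\chi_j\circ g)(1+\theta_j'\circ\phi\circ g)-1$ therefore has norm at most
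\[
2(1+C_0|r|)(1+2C_0|r|)-1=1+O(|r|).
\]
It remains to divide the polyradius by this number.
\end{proof}

\begin{lem}[Transport]\label{lem:transport}
Let $z_0,\dots,z_n$ divide a path in $\Sigma$ into arcs of length at most $1$. Let $r$ be good at $z_0$, and put
\[
r^{(i)}_j=r_j\big|e^{(-1)^j(z_i-z_0)}(z_i/z_0)^{-a_j}\big| .
\]
If $|r^{(i)}|\le\rho_0$ for all $i$, then $\exp\big(-C\sum_i|r^{(i)}|\big)\,r^{(n)}$ is good at $z_n$.
\end{lem}

\begin{proof}
Over one arc, the flows of $X$ and $X'$ have the same diagonal linear part $\ell$. Hence $\phi(z_{i+1})=\ell\circ g'\circ\phi(z_i)\circ g\circ\ell^{-1}$, where $g,g'$ satisfy the assumptions of Lemma \ref{lem:comp} uniformly. We conclude by induction.
\end{proof}

Fix a large $H_0\geq2R$. For $H\ge H_0$, consider a line $\Im z=\pm H$ contained in $\Sigma$ and its points $z_t=t\pm iH$, $t\in\Z$. Define
\[
u(t)=\min\{u\ge2\log|z_t| : e^{-u}\text{ is good at }z_t\}.
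\]

\begin{lem}\label{lem:line}
There is a constant $C$, independent of $I$ and $H$, such that
\[
|u(t+1)-u(t)|\le C/H\qquad\text{and}\qquad u(t)\le u(0)+C\log|z_t|\qquad(t\in\Z).
\]
\end{lem}

\begin{proof}
Transport $e^{-u(t-1)}$ from $z_{t-1}$ and $e^{-u(t+1)}$ from $z_{t+1}$ to $z_t$, and take the geometric mean. The factors $e^{\pm1}$ cancel. We have $z_t^2/(z_{t-1}z_{t+1})=1+O(|z_t|^{-2})$, and the losses in Lemma \ref{lem:transport} are $O(|z_t|^{-2})$ too. Hence
\[
u(t+1)-2u(t)+u(t-1)\ge-C|z_t|^{-2}.
\]
Our assumption on $\chi$ gives $u(t)=o(|t|)$ as $t\to\pm\infty$. This forces
\[
-C\sum_{s\le t}|z_s|^{-2}\le u(t+1)-u(t)\le C\sum_{s>t}|z_s|^{-2},
\]
for otherwise $u$ would grow linearly in one direction. Both sums are $O(1/H)$. The second is $O(1/|z_t|)$ for $t\ge0$, and the first is $O(1/|z_t|)$ for $t\le0$. The two estimates follow.
\end{proof}

\section{Divergent invariant hypersurfaces}\label{sec:div}

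The aim of this section is to prove item (1) of Theorem \ref{th:main}. If the jets of $\phi_\pm$ were bounded only on tiny polydiscs, the flow would stretch these into thin tubes along the two different sums of a divergent hypersurface. The maximum principle between the tubes then produces a larger good polydisc, which is absurd.

\subsection{Splitting of the two sums}

Replacing $(x,y_1,y_2)$ by $(-x,y_2,y_1)$ and $Y$ by $-Y$ if needed, we assume that $\hat\HH_1$ diverges. The bounded graphs $P_\pm^{-1}\{y_1=0\}$ agree over $\Sigma_l$ by Lemma \ref{lem:G}. They differ over $\Sigma_r$, since otherwise they would glue to an analytic hypersurface with Taylor series $\hat\HH_1$. Thus $G_1(z,0,y_2)=\delta(z)y_2^p+O(y_2^{p+1})$ over $\Sigma_r$, with $p\ge0$ and $\delta\not\equiv0$. The integer $p$ is the order of contact of the two graphs, so it is the same for $G^{-1}$.

The coefficient of $y_2^p$ in the conjugacy equation for $G_1$, restricted to $\{y_1=0\}$, gives $\delta'+p(1-a_2/z)\delta=-(1+a_1/z)\delta$. Together with Lemma \ref{lem:G}, this yields, uniformly over $\Sigma_r$,
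\begin{equation}\label{eq:G}
\begin{gathered}
G_1=y_1+\delta y_2^p+O(|y_1y_2|+|y_2|^{p+1}),\qquad G_2=O(|y_2|),\\
\delta(z)=\tau e^{-(p+1)z}z^{pa_2-a_1},\qquad\tau\neq0 .
\end{gathered}
\end{equation}

Give $y_1,y_2$ the weights $w_1=p$, $w_2=1$, and let $I_D$ be generated by the monomials of weight $>D$. By Lemma \ref{lem:sum}, section \ref{sec:good} applies to $\phi_\pm$ and $I_D$. The $j$-th components of $G$, $G'$ and their inverses have weight at least $w_j$. For $p=0$ this is Lemma \ref{lem:G}. For $p\geq1$ it follows from \eqref{eq:G} and from $G'=\phi_+\circ G\circ\phi_-^{-1}$.

\subsection{Convergence on one fiber}

\begin{prop}\label{prop:fiber}
There is $\epsilon>0$ which is good for $\phi_\pm(\pm iH_0)$ and for all the ideals $I_D$.
\end{prop}

\begin{proof}
Let $u_\pm$ be the functions of Lemma \ref{lem:line} for $\phi_\pm$ on the lines $\Im z=\pm H_0$. Suppose that $T=\max(u_+(0),u_-(0))$ tends to infinity along a sequence of values of $D$. Passing to a subsequence, and exchanging the signs and inverting $G,G'$ if needed, we assume $T=u_-(0)$.

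Fix a small $\theta>0$ depending only on $p$, and put $z_*=\lfloor\theta T\rfloor\in\Sigma_r$. Call $\alpha\in(\R_{>0})^2$ \emph{admissible} for $\phi_\pm$ if $(e^{-\alpha_1T},e^{-\alpha_2T})$ is good for $\phi_\pm(z_*)$ for all large $D$ in the sequence. The admissible pairs form a convex set. Below we transport exponentially small polyradii along paths of length $O(T)$. The powers of $z$ and the losses in Lemma \ref{lem:transport} then contribute factors $e^{o(T)}$.

\smallskip
\emph{First step: if $\alpha_1+\alpha_2>2$, then $\alpha$ is admissible for $\phi_+$ and $\phi_-$.}
Choose $t\in\Z$ with $z_*-t=\frac12(\alpha_1-\alpha_2)T+O(1)$. Lemma \ref{lem:line} gives $u_\pm(t)\le T+O(\log T)$. So for small $\eta>0$ the number $\exp(-\frac12(\alpha_1+\alpha_2)T+\eta T)$ is good at $t\pm iH_0$. Transport it horizontally to $z_*\pm iH_0$, then vertically to $z_*$. We obtain the good polyradius $(e^{-(\alpha_j-\eta+o(1))T})_j$.

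\smallskip
\emph{Second step: some $\alpha$ with $\alpha_1+\alpha_2<2$ is admissible for $\phi_-$.}
All maps are now restricted to the fiber $z=z_*$. Put
\[
K=e^{\theta T/2},\qquad s=\exp\Big(-\Big(\frac2{p+1}-\frac{11\theta}{12}\Big)T\Big).
\]
We have $|\delta|=e^{-((p+1)\theta+o(1))T}$. If $\theta$ is small enough, it follows that
\begin{equation}\label{eq:sizes}
|\delta|s^{p+1}=e^{-(2+(p+1)\theta/12+o(1))T},\qquad K^{p+2}s\le|\delta| .
\end{equation}
By the first step, all constant multiples of the exponentially small polyradii
\[
r'=(|\delta|s^p/K,\ Ks),\qquad r''=(K|\delta|s^p,\ s/K)
\]
are good for $\phi_+$ and $\phi_-$. Let $F_\pm$ be obtained from $\phi_\pm$ by deleting from $\chi$ the monomials in $I_D$. This holomorphic map sends every good polydisc $\DD(r)$ into $\DD(2r)$. Consider the tube
\[
\mathcal T=\{|y_2|\le Ks,\ |y_1+\delta y_2^p|\le|\delta|s^p/K\}.
\]
By \eqref{eq:G} and \eqref{eq:sizes} we have $G(\mathcal T)\subset\DD(Cr')$. Hence $(G')^{-1}\circ F_+\circ G$ is holomorphic and bounded by $1$ on $\mathcal T$. By \eqref{eq:free}, its $j$-th component agrees with that of $F_-$ up to weight $D+w_j$.

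Let $W$ be the part of weight $n\le D+w_j$ of the $j$-th component of $F_-$. The sets $\DD(r')$, $\mathcal T$ and $\DD(r'')$ are stable under $y\mapsto(\zeta^py_1,\zeta y_2)$ for $|\zeta|\le1$. Cauchy's inequality in $\zeta$ shows that $|W|\le1$ on each of them. Put $q(\xi)=W(\delta s^p\xi,s)$ and $\Lambda=K^{p+1}$. By homogeneity,
\[
|q|\le K^{-n}\ \text{ if }|\xi|\le1/\Lambda\text{ or }|\xi+1|\le1/\Lambda,\qquad|q|\le K^n\ \text{ if }|\xi|\le\Lambda .
\]
On the three circles which bound these discs, the subharmonic function
\[
\log|q(\xi)|-\frac{2n}{3(p+1)}\log|\xi(\xi+1)|
\]
is at most $-\frac n3\log K+Cn$. The same holds between the circles. Thus $|q|\le(CK^{-1/3})^n$ on $|\xi|=2$.

By Cauchy's inequalities, every monomial of $F_-$ is then bounded by $1$ on $\DD(r^*)$, where $r^*=(|\delta|\sigma^p,\sigma)$ and $\sigma=K^{1/3}s/C$. We have $r^*_j=e^{-(\alpha_j^*+o(1))T}$, with $\alpha^*_j>0$ and $\alpha_1^*+\alpha_2^*=2-(p+1)\theta/12$. Take $\alpha_j=\alpha_j^*+2\eta$ with $\eta>0$ small, and $r_j=e^{-\alpha_jT}$. For $y^k\notin I_D$ we get
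\[
|\chi_{j,k}(z_*)|r^k\le e^{CT-\eta T|k|}.
\]
The sum of these terms over $|k|\ge k_0$ tends to $0$ if $k_0$ is large. The finitely many other coefficients are bounded on $\Sigma_-$ and do not depend on $D$, so their contribution tends to $0$ as well. Hence $\alpha$ is admissible.

\smallskip
\emph{Third step.}
By convexity and the first two steps, every point of the open segment $\alpha_1+\alpha_2=2$ is interior to the admissible set of $\phi_-$. So $(1+\theta-\eta,1-\theta-\eta)$ is admissible for some $\eta>0$. Transport the corresponding polyradius from $z_*$ to $z_*-iH_0$, then to $-iH_0$. We find that $e^{-(1-\eta+o(1))T}$ is good there. This contradicts $u_-(0)=T$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}, item (1)}

Let $A=\max|a_j|$. For $H\ge H_0$, transport a small multiple of $\epsilon H^{-A-1}$ vertically from $\pm iH_0$ to $\pm iH$. This gives $u(0)\le C\log H$ on the line $\Im z=\pm H$, for all $D$. Apply Lemma \ref{lem:line}, then a transport of bounded length, and let $D\to\infty$. We obtain an integer $N$ such that
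\begin{equation}\label{eq:poly}
\sum_k|\chi_{j,k,\pm}(z)|\,|z|^{-N|k|}\le1\qquad\text{for }\pm\Im z>-1\text{ and }|z|\text{ large}.
\end{equation}

Let $\gamma(x)$ be the Taylor polynomial of degree $N+1$ of the center curve $\hat P^{-1}\{y=0\}$. Let $\Omega=\{|y-\gamma(x)|<|x|^{N+1}\}$, with $x\ne0$ small. By \eqref{eq:poly}, $\Phi_\pm$ is holomorphic and bounded on $\Omega\cap\{\pm\Im z>-1\}$. Over each of the two half-strips $|\Im z|<1$, the set $\Omega$ is connected and meets the hypersurface along which $\Phi_+$ and $\Phi_-$ agree to infinite order. So they glue to a map $\Phi$.

By Riemann's theorem, $\Phi(x,\gamma(x)+x^{N+1}y)$ is holomorphic at the origin. By \eqref{eq:poly}, the terms of degree $>D$ of $\phi_+$ contribute $O(|x|^D)$ to it. Its asymptotic expansion along the imaginary axis, hence its Taylor series, is therefore $\hat\Phi(x,\gamma(x)+x^{N+1}y)$. The substitution $y\mapsto x^{N+1}y$ is injective on monomials and multiplies degrees by at most $N+2$. Thus $\hat\Phi(x,\gamma(x)+y)$ converges, and so does $\hat\Phi$.\qed

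\section{Convergent invariant hypersurfaces}\label{sec:conv}

By item (1), applied to $\hat\Phi$ and to its inverse, we may now assume that the hypersurfaces of $Y$ and $Y'$ all converge. We straighten them, and multiply each $y_j$ by a unit of $\C\{x\}$, so that $Y$ and $Y'$ take the form \eqref{eq:X}. By Lemma \ref{lem:form} and Remark \ref{rem:semi}, $\hat\Phi=(y_j(1+\chi_j))_j$ with $\chi_j\in\C\{x\}[[y]]$. The coefficients of $\chi_j$ extend to a common disc, because \eqref{eq:chi} is a triangular system of linear differential equations for them, singular only at $x=0$.

We apply section \ref{sec:good} with $\Sigma=\{|z|>R\}$ and with the ideal $I_D$ of monomials of degree $>D$. Let $\epsilon_D$ be the largest $\epsilon\le1$ which is good at every point of the circle $|z|=H_0$. By the maximum principle it is good on the whole disc $|x|\le1/H_0$. Hence $\hat\Phi$ converges if $\epsilon_D$ is bounded below.

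Put $z_*=iH_0$. Transport around the circle shows that
\begin{equation}\label{eq:circle}
\text{if a small }\epsilon\text{ is good at }z_*\text{, then }\epsilon_D\ge\epsilon/C .
\end{equation}
The series $\phi=\hat\Phi(z_*,\cdot)$ conjugates the holonomies $h,h'$ of $Y,Y'$ along this circle. They preserve both axes and have linear part $\mathrm{diag}(\mu_1,\mu_2)$. This use of the holonomy goes back to Mattei and Moussu \cite{MM}.

\subsection{Proof of Theorem \ref{th:main}, items (2) and (3)}

If $a\notin\R_{\le0}$, there is $\sigma\notin\R$ with $\Re\sigma>0$ and $\Re(a\sigma)>0$. Let $|z_0|=H_0$, and let $(\ell_1,\ell_2)$ be the linear part of the transport along the spiral from $z_0e^{\sigma t}$ to $z_0$. Then
\[
\log|\ell_1\ell_2|=t\,\Re(a\sigma),\qquad\log|\ell_2/\ell_1|=-2\Re(z_0e^{\sigma t})+O(t)\qquad(t\to+\infty).
\]
The second quantity vanishes for arbitrarily large $t$. So $|\ell_1|,|\ell_2|>3$ for some $t$, and this persists near $z_0$. By compactness, finitely many values of $t$ serve for the whole circle. By Lemma \ref{lem:transport}, there is $\epsilon_*>0$, independent of $D$, such that $2\epsilon_D$ is good on the circle if $\epsilon_D<\epsilon_*$. Hence $\epsilon_D\ge\epsilon_*$, which proves (2).

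A germ with diagonal linear part satisfying Brjuno's condition is analytically linearizable \cite{Br,Po}, and its formal linearization tangent to the identity is unique. In case (3), $\phi$ therefore converges, and \eqref{eq:circle} concludes.\qed

\subsection{Slow divergence}

To prove item (4), we may assume that $a$ is real and $a\le0$. Since $\mu$ is non-resonant, $a$ is irrational. We first show that the jets of $\hat\Phi$ cannot grow at a Gevrey rate at all orders.

\begin{prop}\label{prop:slow}
There is no $c>0$ such that $\epsilon_D\le D^{-c}$ for all large $D$.
\end{prop}

\begin{proof}
Suppose that there is such a $c\le1$. Put $A=\max|a_j|$ and $\gamma=c/(10+10A)$, and fix $N>1+12/(c\gamma)$. Let $D=\lfloor\sqrt{q-1}\rfloor$, where $q$ is a large denominator of a convergent of $a$. Then
\begin{equation}\label{eq:dioph}
\mathrm{dist}(la,\Z)\ge1/(8D^2)\qquad(1\le l\le D^2).
\end{equation}
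Call $k\in\N^2$ \emph{almost resonant} if $1\le|k|\le D$ and $|\mu^k-1|<D^{-4}$. Then $k_1a_1+k_2a_2$ is within $D^{-4}$ of $\Z$, and $k_1\neq k_2$ by \eqref{eq:dioph}. If $k,k'$ are almost resonant, eliminating $a_1$ shows that $(k_1'k_2-k_1k_2')a$ is within $2D^{-3}$ of $\Z$. By \eqref{eq:dioph}, all almost resonant indices are thus proportional.

Since $\mu$ is non-resonant, polynomial changes of coordinates of the form $(y_j(1+\theta_j))_j$ bring $h$ and $h'$ to $\mu\circ g$ and $\mu\circ g'$, where $g,g'$ have components $y_j(1+O(|y|^N))$. Let $\tilde\phi=(y_j(1+\tilde\chi_j))_j$ be $\phi$ in these coordinates. By Lemma \ref{lem:comp}, $\phi$ and $\tilde\phi$ have the same small good polyradii, up to factors $e^{-C|r|}$. We have $\mu^{-1}\circ\tilde\phi\circ\mu=g'\circ\tilde\phi\circ g^{-1}$. Take an ideal $I_d$ with $d\le D$, and suppose that $|r|\le D^{-c\gamma/2}$ and $\|\tilde\chi\|_r\le2$. The last identity gives $\|\tilde\chi\circ\mu-\tilde\chi\|_r\le CD|r|^N$. Hence
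\begin{equation}\label{eq:nonres}
\text{the indices which are not almost resonant contribute at most }CD^5|r|^N\le|r|\text{ to }\|\tilde\chi\|_r .
\end{equation}

First take $d=\lfloor D^\gamma\rfloor$. By \eqref{eq:circle}, $\|\tilde\chi\|_r=1$ for some $r$ with $|r|\le Cd^{-c}$. By \eqref{eq:nonres} there is an almost resonant index with $|k|\le D^\gamma$. Assume that it has $k_1>k_2$, the other case being symmetric. Then $k_1-k_2\ge\eta|k|$ for every almost resonant $k$, where $\eta=D^{-\gamma}$.

From now on take $d=D$. Let $r$ be good for $\tilde\phi$, with $|r|\le D^{-c/2}$. Along the path $r(t)=e^{t\eta}(e^{-t}r_1,e^tr_2)$, $0\le t\le1$, the almost resonant monomials do not increase. By \eqref{eq:nonres} and continuity, $\|\tilde\chi\|_{r(t)}\le1+|r(t)|$ along the whole path. Returning to $\phi$, we obtain, for $|r|\le D^{-c/2}$,
\begin{equation}\label{eq:tilt}
r\text{ is good at }z_*\ \Longrightarrow\ e^{\eta-C|r|}(r_1/e,\ er_2)\text{ is good at }z_* .
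\end{equation}

Put $H=D^{2\gamma}$, so that $H^{1+A}=D^{c/5}$, and let $u$ be the function of Lemma \ref{lem:line} on $\Im z=H$. Vertical transport between $iH$ and $z_*$ has $O(H)$ steps, and its linear factors lie between $H^{-A}$ and $H^A$. The number $D^{-3c/4}$ is not good at $iH$, since otherwise \eqref{eq:circle} would give $\epsilon_D\ge D^{-19c/20}/C$. So $\epsilon:=e^{-u(0)}<D^{-3c/4}$.

Transport $\epsilon$ down to $z_*$, apply \eqref{eq:tilt}, and transport back. The linear factors cancel and the losses are $O(D^{-c/2})=o(\eta)$. Hence $e^{\eta/2}(\epsilon/e,e\epsilon)$ is good at $iH$. One horizontal step shows that $e^{\eta/3}\epsilon$ is good at $iH-1$. This number is smaller than $|iH-1|^{-2}$, so $u(-1)\le u(0)-\eta/3$. As $1/H=\eta^2$, this contradicts Lemma \ref{lem:line}.
\end{proof}

\subsection{Fast divergence: proof of Theorem \ref{th:main}, item (4)}

Assume that $Y$ is not div-integrable. After finitely many Poincar\'e--Dulac steps on $\{x=0\}$, there are $m\geq1$ and $\kappa\ne0$ such that
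\[
f_1+f_2=\kappa v^m+(\text{terms of weight}>2m),
\]
where $x,y_1,y_2$ now have weights $2m,1,1$. Pulling $Y'$ back by a high jet of $\hat\Phi$, we may assume that $Y'$ has the same property. These changes preserve the setting of this section. We show that if $\hat\Phi$ diverges, then $\epsilon_D\le D^{-c}$ for some $c>0$ and all large $D$. By Proposition \ref{prop:slow}, this proves item (4).

\subsubsection{Change of time}
Put $Z=Y/(1-a_1x-f_1)$ and define $Z'$ in the same way. Then $Z(y_1)=Z'(y_1)=-y_1$. With $\psi=\log(1+\chi_1)$, the formal map
\[
\Theta(q)=\exp\big(\psi(q)Z'\big)\big(\hat\Phi(q)\big),\qquad q=(x,y),
\]
preserves $y_1$ and sends the foliation of $Z$ to that of $Z'$. Hence it conjugates $Z$ to $Z'$.

If $\Theta$ converges, so does $\hat\Phi$. Indeed, $\Gamma(t,q)=z(\exp(tZ')(q))-z(q)$ is holomorphic near $0$, with $\partial_t\Gamma(0)=1$. The power series $\Gamma(-\psi,\Theta)=z-z\circ\Theta$ is a quotient of convergent series, so it converges. By the implicit function theorem $\psi$ converges, and so does $\hat\Phi$.

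Each component of $\Theta$ is the corresponding coordinate times a unit. Write $\Theta=\Id+\sum_{d\ge1}\Theta_d$, where $\Theta_d$ raises weights by $d$. Let $\|\Theta_d\|$ be its supremum on the polydisc of radius $2$, and put
\[
U_D=\max_{d\le D}\tfrac1d\log^+\|\Theta_d\| .
\]
Replace $\chi$ by its truncation of degree $D$ in the formula for $\Theta$, and use Cauchy's inequalities. This gives $U_D\le\log(1/\epsilon_D)+C$. It therefore suffices to prove the next lemma, which implies $U_D\ge c\log D$ for large $D$.

\begin{lem}\label{lem:gap}
If $U_D\to\infty$, there is an integer $L$ such that $U_{\lfloor D/L\rfloor}\le U_D-1$ for all large $D$.
\end{lem}

\subsubsection{The limit flow}
After the rescaling $(x,y)\mapsto(\epsilon^{2m}x,\epsilon y)$, the fields $Z,Z'$ become $Z_\epsilon,Z'_\epsilon$. On compact sets, both equal $\mathcal C+\epsilon^{2m}(Q+O(\epsilon))$, where
\[
\mathcal C=-y_1\partial_{y_1}+y_2\partial_{y_2},\qquad Q=x^2\partial_x+(ax+\kappa v^m)y_2\partial_{y_2}.
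\]
Fix $K>1$ and $s>0$, and put $t_\pm=\log K\pm2\pi i\lfloor s\epsilon^{-2m}/2\pi\rfloor$. The flow of $\mathcal C$ commutes with $Q$ and is unitary for imaginary times. Following first the imaginary part of $t_\pm$, in the frame which rotates with this flow, we see that $\exp(t_\pm Z_\epsilon)$ and $\exp(t_\pm Z'_\epsilon)$ tend to
\[
M_\pm=\exp(\log K\cdot\mathcal C)\circ\exp(\pm isQ)
\]
as $\epsilon\to0$. The convergence is locally uniform wherever the real flow of $\pm iQ$ exists up to time $s$. The same holds for the inverse maps.

Put $\beta=1-ma>0$ and $\nu=m\kappa/\beta$, and define $\varpi$ by $x=\nu(1+\varpi)v^m$. A computation gives $Q(\varpi)=\beta x\varpi$. So $\{\varpi=0\}$ attracts the trajectories along which $x\to0$, like the characteristic directions studied by Hakim \cite{Ha}. Consider the compact sets
\[
\mathcal K_\pm=\big\{(x,y) : x=\nu(1+\varpi)v^m,\ |\varpi|\le\tfrac12,\ |y_1|=|y_2|\le K,\ \pm\Im x\ge0\big\}.
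\]
Follow $\pm iQ$ from a point of $\mathcal K_\pm$ other than the origin, which is fixed. Then $y_1$ is constant and $z(s)=z\pm is$, so $|x(s)|\le\min(|x|,1/s)$. Also $|\varpi(s)|=|\varpi|\,|x(s)/x|^\beta\le\frac12$. Hence the flow exists for all $s>0$, and
\[
|y_2(s)|=\frac{|v(s)|}{|y_1|}\le C\min\Big(|y_1|,\frac{s^{-1/m}}{|y_1|}\Big)\le Cs^{-1/(2m)}.
\]
Given $K$, we fix $s$ so large that $M_\pm(\mathcal K_\pm)$ lies in the closed unit polydisc.

\subsubsection{Proof of Lemma \ref{lem:gap}}
Put $\epsilon=\frac12e^{-U_D}$ and $F=\Id+\sum_{d\le D}\epsilon^d\Theta_d$. By dominated convergence, $F\to\Id$ on the polydisc of radius $2$ as $D\to\infty$. Therefore the maps
\[
F_\pm=\exp(-t_\pm Z'_\epsilon)\circ F\circ\exp(t_\pm Z_\epsilon)
\]
tend to the identity on fixed neighborhoods of $\mathcal K_\pm$. The flows preserve the three coordinate planes, and $\Theta$ conjugates $Z$ to $Z'$. So the Taylor series of $F_\pm$ and $F$ differ only by terms which raise weights by more than $D$.

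Let $(x^0,y^0)$ belong to the torus $\mathbb T=\{|y_1|=|y_2|=1,\ |\varpi|=\frac12\}$, and let $g_\pm(\zeta)$ be one component of $F_\pm(\zeta^{2m}x^0,\zeta y^0)$. The disc $|\zeta|\le K$ is the union of $4m$ closed sectors, which are sent alternately into $\mathcal K_+$ and $\mathcal K_-$. The function $g_\pm$ is holomorphic and bounded by $M$ on the $\varrho$-neighborhood of its sectors, where $M$ and $\varrho$ do not depend on $D$ or $(x^0,y^0)$. The difference $g_+-g_-$ vanishes at $0$ to order $>D$. By the Schwarz lemma there is $\vartheta<1$ such that $|g_+-g_-|\le2M\vartheta^D$ on the $4m$ separating radii and on $|\zeta|\le\varrho/2$.

The coefficient of $\zeta^n$ in $g_+$ is a Cauchy integral over $|\zeta|=\varrho/2$. Replace $g_+$ by $g_-$ in every second sector, and push each arc out to $|\zeta|=K$. This bounds the coefficient by
\[
MK^{-n}+M'\vartheta^D(2/\varrho)^n .
\]
If $L$ is large and $n\le D/L+2m$, the second term is at most $K^{-n}$. Thus $\epsilon^d|\Theta_d|\le(M+1)K^{-d}$ on $\mathbb T$ for $d\le D/L$.

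In the coordinates $(x-\nu v^m,y_1,y_2)$, the torus $\mathbb T$ is the distinguished boundary of a polydisc. By the maximum principle and homogeneity,
\[
\epsilon^d\|\Theta_d\|\le M''(C_1/K)^d\qquad(d\le D/L),
\]
where $C_1\geq1$ does not depend on $K$. Choose $K=4eC_1$. Then $\|\Theta_d\|\le M''2^{-d}e^{(U_D-1)d}$, which is the required bound when $2^d\ge M''$. For the finitely many other $d$, the bound holds because $U_D\to\infty$. This proves the lemma and completes the proof of Theorem \ref{th:main}.\qed

\section{Analytic classification}\label{sec:class}

In the next two subsections $a$ is a negative irrational number, and $\Yn$ is a div-integrable normal form with $c:=c_2=-c_1\in v\C\{v\}$. We construct $Y\in[\Yn]$, leaving $\{y=0\}$ invariant, such that $\hat\Phi_Y$ diverges and has components in $\C\{x\}[[y]]$. By Remark \ref{rem:semi}, $Y$ and $\Yn$ then have the same Stokes maps. By the uniqueness in Theorem \ref{th:formal}, they are not analytically conjugate.

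\subsection{Non-Brjuno residues}\label{sub:cremer}

Suppose that $a$ is not a Brjuno number; the exponent $a_1$ is arbitrary. By Yoccoz \cite{Yo}, there is a non-linearizable germ of $(\C,0)$ with multiplier $e^{2\pi ia}$. By P\'erez-Marco and Yoccoz \cite{PY}, it is conjugate to the holonomy along $\{v=0\}$ of an analytic saddle
\[
V=x\partial_x+\big(a+b(x,v)\big)v\partial_v,\qquad b(0,0)=0 .
\]
After linearizing $V_{|\{x=0\}}$ and multiplying $v$ by a unit of $\C\{x\}$, we may assume that $xv$ divides $b$. Put
\[
Y=\Yn+\tfrac12xb(x,v)(y_1\partial_{y_1}+y_2\partial_{y_2}).
\]
This field acts as $xV$ on functions of $(x,v)$. So $(x,y_1e^{\alpha-\beta},y_2e^{\alpha+\beta})$ conjugates $Y$ to $\Yn$, provided that $\alpha,\beta\in v\C[[x,v]]$ satisfy
\[
V(\alpha)=-b/2,\qquad V(\beta)=\big(c(ve^{2\alpha})-c(v)\big)/x .
\]
We solve these equations in powers of $v$. The operator $x\partial_x+al$ is invertible on $\C\{x\}$ for each $l\geq1$, and $\alpha$ is divisible by $x$. Hence $\alpha,\beta\in\C\{x\}[[v]]$. The series $\alpha$ diverges, because $(x,ve^{2\alpha})$ linearizes $V$.

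\subsection{Proof of Proposition \ref{prop:liouville}}

For every $l_0$, the numbers $m+al$ with $m\geq1$ and $l\ge l_0$ are dense in $\R$. So the real numbers $a_1$ such that
\[
|m+al+a_1|<1/m!
\]
for infinitely many pairs $(m,l)$ of positive integers form a dense $G_\delta$ set. Fix such an $a_1$, and a sequence of such pairs along which $m$ and $l$ increase strictly. Put
\[
\mathcal L=x^2\partial_x+axv\partial_v+a_1x-1-c(v).
\]
Let $\mathcal E(v)=-1+O(v)$ be the analytic solution of $av\mathcal E'-\mathcal E=1+c$. A telescoping sum shows that
\[
f_l=m!\,v^l\sum_{i=0}^m\frac{x^{m-i}\mathcal E^i}{i!}\qquad\text{satisfies}\qquad\mathcal Lf_l=(m+al+a_1)xf_l-(1+c)\mathcal E^mv^l .
\]
Near the origin we have $|\mathcal Lf_l|\le C2^m|v|^l$, and $m=O(l)$. So, with $f=\sum f_l\in\C[x][[v]]$, the series $g=-\mathcal Lf$ converges. The series $f$ diverges, since its coefficient of $x^mv^l$ is $m!$.

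Let $Y=\Yn+y_1g(x,v)(-y_1\partial_{y_1}+y_2\partial_{y_2})$. Then $Y(v)=axv$ and $Y(1/y_1+f)=(1+c-a_1x)(1/y_1+f)$. Hence
\[
\hat\Phi_Y=\Big(x,\ \frac{y_1}{1+y_1f},\ y_2(1+y_1f)\Big),
\]
which has the required properties.\qed

\subsection{Proof of Theorem \ref{th:class}}\label{sub:end}

We first check the properties of $E(a)$ stated in the introduction. Up to a non-zero constant factor, each divisor $\mu^k-\mu_j$ or $\mu^k-1$ equals $e^{2\pi i(na_1+la)}-1$, where $(n,l)\in\Z^2\setminus\{0\}$ has size $O(|k|)$. Those with $n=0$ are the divisors of $e^{2\pi ia}$. Those with $n\ne0$ are bounded below if $a_1\notin\R$. By the Borel--Cantelli lemma, they are bounded below by a multiple of $|k|^{-3}$ for almost every real $a_1$. So $E(a)$ is a null subset of $\R$. It does not contain $a/2$, because $\mathrm{dist}(la/2,\Z)\ge\frac12\mathrm{dist}(la,\Z)$.

Analytically conjugate elements of $[\Yn]$ have the same Stokes maps. Conversely, equal Stokes maps give a Stokes-free formal conjugacy. By Theorem \ref{th:main} it converges if $a$ is not real and negative (item 2), if $a$ is a negative Brjuno number (item 3), and if $a$ is a negative non-Brjuno number and the class is not div-integrable (item 4). In the remaining case, subsection \ref{sub:cremer} provides two elements of $[\Yn]$ with the same Stokes maps which are not analytically conjugate.\qed

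\begin{thebibliography}{MM}

\bibitem[Bi1]{Bi1} A. Bittmann, \emph{Doubly-resonant saddle-nodes in $\C^3$ and the fixed singularity at infinity in the Painlev\'e equations: formal classification}, arXiv:1505.06300.

\bibitem[Bi2]{Bi2} A. Bittmann, \emph{Doubly-resonant saddle-nodes in $(\C^3,0)$ and the fixed singularity at infinity in Painlev\'e equations: analytic classification}, Ann. Inst. Fourier \textbf{68} (2018), 1715--1830; arXiv:1709.10333.

\bibitem[Br]{Br} A. D. Brjuno, \emph{Analytical form of differential equations}, Trans. Moscow Math. Soc. \textbf{25} (1971), 131--288, and \textbf{26} (1972), 199--239.

\bibitem[CM]{CM} D. Cerveau and R. Moussu, \emph{Groupes d'automorphismes de $(\C,0)$ et \'equations diff\'erentielles $y\,dy+\cdots=0$}, Bull. Soc. Math. France \textbf{116} (1988), 459--488.

\bibitem[CS]{CS} M. Chatal and L. Stolovitch, \emph{Sectorial normalization of one resonant biholomorphisms near a fixed point}, arXiv:2609.24695.

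\bibitem[Ec]{Ec} J. \'Ecalle, \emph{Les fonctions r\'esurgentes, III: l'\'equation du pont et la classification analytique des objets locaux}, Publ. Math. Orsay, 1985.

\bibitem[Ha]{Ha} M. Hakim, \emph{Analytic transformations of $(\C^p,0)$ tangent to the identity}, Duke Math. J. \textbf{92} (1998), 403--428.

\bibitem[Kl]{Kl} M. Klime\v s, \emph{Stokes phenomenon and confluence in non-autonomous Hamiltonian systems}, arXiv:1709.09078.

\bibitem[MR]{MR} J. Martinet and J.-P. Ramis, \emph{Probl\`emes de modules pour des \'equations diff\'erentielles non lin\'eaires du premier ordre}, Publ. Math. IH\'ES \textbf{55} (1982), 63--164.

\bibitem[MM]{MM} J.-F. Mattei and R. Moussu, \emph{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980), 469--523.

\bibitem[PY]{PY} R. P\'erez-Marco and J.-C. Yoccoz, \emph{Germes de feuilletages holomorphes \`a holonomie prescrite}, Ast\'erisque \textbf{222} (1994), 345--371.

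\bibitem[Po]{Po} J. P\"oschel, \emph{On invariant manifolds of complex analytic mappings near fixed points}, Exposition. Math. \textbf{4} (1986), 97--109.

\bibitem[St]{St} L. Stolovitch, \emph{Classification analytique de champs de vecteurs $1$-r\'esonnants de $(\C^n,0)$}, Asymptotic Anal. \textbf{12} (1996), 91--143.

\bibitem[Yo]{Yo} J.-C. Yoccoz, \emph{Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques}, Ast\'erisque \textbf{231} (1995), 3--88.

\end{thebibliography}

\end{document}
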